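# Quantum circuits memorize quantum data at linear cost and with optimal margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum neural networks can fit random labels, which limits what uniform generalization bounds can say about them. The existing proof of this ability needs a distinguishability condition on the data, and builds a circuit of polynomial depth around the training states. We remove the condition and determine the cost of memorization. One fixed parameterized circuit with $O(n+N)$ gates and depth $O(\log(n+N))$ interpolates arbitrary labels, up to scale, on any $N$ linearly independent $n$-qubit states. The hypothesis, the size and the depth are all optimal. For any data set with $N\le 2^n$, we also determine up to a universal constant the margin that $G$ gates attain in the worst case over the basis. For Haar-random states it is $\Theta(\min\{1,\sqrt{G\log G/(N2^n)}\})$. These results turn randomization tests on quantum data into theorems for arbitrarily large systems.

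## I. Introduction

A learning model is useful if its performance on training data carries over to new data. Traditional guarantees of this kind hold uniformly over a model family, so they become vacuous when the family can fit noise. Zhang et al. [1] used this fact to question their relevance for deep networks.

Gil-Fuster, Eisert and Bravo-Prieto [2] brought the argument to quantum machine learning. They trained quantum convolutional networks to fit random labels on up to 20 states. They also proved that parameterized quantum circuits (PQCs) of polynomial depth can interpolate polynomially many labels. Their theorem requires efficiently preparable approximations of the training states with a well-conditioned overlap matrix, and their circuit contains one preparation routine per state.

Other work approaches the question from several sides. Generalization bounds of order $\sqrt{T\log T/N}$ hold for $T$ trainable gates and $N$ samples [3], and pseudo-dimension bounds are known [4]. A recent unrefereed report [5] states that the logarithm is needed, because specially chosen sets of $\Theta(T\log T)$ states can be shattered. Non-uniform bounds have been derived from margins [6] and by PAC-Bayesian methods [7]. None of these results says how many gates are needed to memorize a given data set.

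For one or two states, more is known. Random measurements give a bias proportional to the Hilbert–Schmidt distance [8, 9]. Small circuits can barely detect a Haar-random state [10], while $O(2^n/n)$ gates prepare any pure state to constant accuracy [11]. In the classical setting, the trade-off between circuit size and correlation with an arbitrary Boolean function was found in Ref. [12].

In this article, we find the corresponding trade-off for $N$ quantum states whose labels must all be matched at once. We show that a fixed PQC reproduces, on any training set, every observable in an explicit convex body. We then show that in a generic basis no circuit of comparable size does better by more than a constant factor. All results are analytical.

## II. Results

### A. Statistical learning theory background

Inputs are $n$-qubit states, pure or mixed, and $d=2^n$. A training set $S$ consists of $N$ independent samples $(\rho_i,y_i)$ and has Gram matrix $W_{ij}=\operatorname{tr}(\rho_i\rho_j)$. A classifier $f$ has error probability $R(f)$, training error $\hat R_S(f)$, and generalization gap $\operatorname{gen}(f)=|R(f)-\hat R_S(f)|$.

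A *circuit* applies one- and two-qubit unitaries, with arbitrary connectivity, to one copy of the input and to ancillas in $|0\rangle$. It then measures $Z$ on one qubit. The mean outcome is $\operatorname{tr}(\rho\mathcal M)$, where $\mathcal M$ is the *observable* of the circuit. A *PQC* has fixed wiring, and each gate is either fixed or of the form $e^{i\vartheta H}$ with its own angle. For labels $y_i=\pm1$, the prediction is the sign of the mean outcome, and the *margin* is $\min_i y_i\operatorname{tr}(\rho_i\mathcal M)$.

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms. Logarithms are binary. The letters $c,C$ denote positive universal constants, which may differ between statements.

### B. Randomization tests

Let $\mathcal F_T$ be the family of classifiers given by the PQC of Theorem 1 below. This PQC depends only on $n$ and $T$, and has $O(n+T)$ gates and depth $O(\log(n+T))$. The following three statements are proved in Appendix D.

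**Observation 1 (Fitting arbitrary labels).** The family $\mathcal F_T$ realizes every labeling of any $N\le T$ linearly independent density matrices.

This applies to the data used in Ref. [2], which are ground states of

$$H=\sum_{l=1}^n\big(Z_l-j_1X_lX_{l+1}-j_2X_{l-1}Z_lX_{l+1}\big),\tag{1}$$

with $(j_1,j_2)$ uniform in $[-4,4]^2$. We take periodic boundary conditions and ground states of definite parity $\prod_lZ_l$.

**Observation 2 (Fitting ground states).** Any $N\le2^{n/2-2}$ independently sampled ground states of Eq. (1) are almost surely linearly independent as density matrices. If also $N\le T$, then $\mathcal F_T$ fits true, corrupted and random labels without error.

**Observation 3 (Fitting random states).** Draw $N\le cd$ independent Haar-random pure states.

1. Except with probability $O(e^{-cd})$, the family $\mathcal F_T$ fits every labeling with training error at most $16\,(N/(T\log T))^2$.
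2. Let $G\ge C(n+N)$. Except with probability $2^{-G}+O(e^{-cd})$, for every labeling with at least $N/4$ states per class, the best margin among all circuits with at most $G$ gates is

$$\Theta\left(\min\left\{1,\sqrt{\frac{G\log G}{N\,2^n}}\right\}\right).\tag{2}$$

### C. Implications

A randomization test changes the data distribution. It therefore says nothing about uniform bounds tailored to the true distribution. For $\mathcal F_T$ we can exclude these as well, by a ghost-sample argument. Ref. [13] studies a related question for classical models.

Any uniform bound must dominate $g(S)=\sup_{f\in\mathcal F_T}\operatorname{gen}(f)$. Suppose that $2N\le T$ and that $2N$ sampled states are almost surely linearly independent. Given independent training sets $S$ and $S'$, Observation 1 provides an $f$ that is right on all of $S$ and wrong on all of $S'$. Hence $g(S)+g(S')\ge1$ almost surely. The two terms are independent and identically distributed, so

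$$g(S)\ge1/2\quad\text{almost surely}.$$

This holds for every binary labeling rule, including membership in a phase of Eq. (1).

For Haar-random states, take $n\to\infty$, $T\ge n$ and $2N\le cd$. With Observation 3, the same argument gives $g(S)\ge1/2-o(1)$ with high probability when $N=o(T\log T)$. Conversely, the output of a PQC with $G$ gates is a polynomial of degree $2G$ in at most $32G$ real gate entries, so its VC dimension is $O(G\log G)$ [4, 14]. Thus $g(S)\to0$ in probability when $N/(T\log T)\to\infty$. Uniform bounds become informative exactly at the scale $N=\Theta(T\log T)$.

### D. Analytical results

Our upper and lower bounds are expressed through the same set of observables.

**Definition 1 (Capacity body).** For $r>0$ and $T\ge2$, let

$$\mathcal K(r)=\{A=A^\dagger:\ \|A\|\le1,\ \|A\|_2^2\le r\},\qquad r_T=\frac{T\log T}{d}.$$

For $r\le1$ this is a Hilbert–Schmidt ball, the hypothesis class of a norm-constrained quantum kernel method [15].

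**Theorem 1 (Finite sample expressivity of shallow PQCs).** For all $n\ge1$ and $T\ge2$, there is a PQC $\mathcal M(\vartheta)$ with $O(n+T)$ gates and depth $O(\log(n+T))$ that has the following property. Let $\rho_1,\dots,\rho_N$ be any states, let $|\beta|\le1/4$, and let $A$ be Hermitian with $\|A\|_2\le c\min\{1,\sqrt{r_T}\}$.

(a) If $N\le T$, there is a $\vartheta$ with

$$\operatorname{tr}(\rho_i\mathcal M(\vartheta))=\beta+\operatorname{tr}(\rho_iA)\quad\text{for all }i.\tag{3}$$

(b) If $N\le T\log T$, the same holds with $A$ replaced by a Hermitian $A'$ satisfying $\|A-A'\|_2\le2N\|A\|_2/(T\log T)$.

Appendix A contains the proof. If the states are linearly independent and $y\in\mathbb R^N$ is nonzero, we may take $A=\gamma\sum_i(W^{-1}y)_i\rho_i$. Part (a) then gives the exact outputs

$$\operatorname{tr}(\rho_i\mathcal M(\vartheta))=\gamma y_i,\qquad \gamma=\frac{c\min\{1,\sqrt{r_T}\}}{\sqrt{y^{\mathsf T}W^{-1}y}}.\tag{4}$$

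As in Ref. [2], a classical rescaling recovers $y$. Linear independence is necessary for arbitrary labels, since the output is linear in $\rho$.

For $T=N$ with $2\le N\le d^2$, the size and depth are optimal even if the wiring may depend on the data. The states $(|0^n\rangle\pm|1^n\rangle)/\sqrt2$ agree on all proper subsystems, so the backward light cone of the output must contain all $n$ inputs. Next, light cones with $G'$ gates produce a finite union of smooth images of manifolds of dimension at most $16G'$. This union has measure zero in $\mathbb R^N$ unless $16G'\ge N$. The light cone therefore needs $\Omega(n+N)$ gates, which forces depth $\Omega(\log(n+N))$.

For $r_T>1$, deeper circuits reach the whole capacity body.

**Theorem 2 (Finite sample expressivity at all sizes).** For all $n\ge1$ and $T\ge2$, there is a PQC with $O(n+T)$ gates for which Eq. (3) is solvable for any $N\le\min\{T,d\}$ states, any $|\beta|\le1/4$ and any $A\in c\,\mathcal K(r_T)$.

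In a generic basis, nothing outside a constant multiple of this body can be reached.

**Theorem 3 (Converse).** Fix states $\rho_1,\dots,\rho_N$ and $G\ge n+N$, and let $U$ be a Haar-random unitary. With probability at least $1-2^{-G}$, the observable $\mathcal M$ of every circuit with at most $G$ gates satisfies

$$\operatorname{tr}(U\rho_iU^\dagger\mathcal M)=\beta+\operatorname{tr}(\rho_iA)\quad\text{for all }i,$$

for some $A\in C\,\mathcal K(r_G)$ and $|\beta|\le C$. The wiring and the gates may depend on $U$.

These theorems are proved in Appendices B and C. For labels $y_i=\pm1$ with both classes present, define the convex program

$$\mu(r)=\max_{A\in\mathcal K(r),\,\beta\in\mathbb R}\ \min_i\ y_i\big(\beta+\operatorname{tr}(\rho_iA)\big).$$

**Corollary 1 (Optimal margin).** Let $N\le d$ and $G\ge C(n+N)$. The best margin of circuits with at most $G$ gates on the data $(U\rho_iU^\dagger,y_i)$ is at least $c\,\mu(r_G)$ for every unitary $U$. It is at most $C\mu(r_G)$ for all $U$ outside a set of Haar measure at most $2^{-G}$.

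*Proof.* The value $\mu$ is unitarily invariant, and an optimal offset has $|\beta|\le1$. Changing $r$ by a constant factor changes $\mu(r)$ by at most a constant factor. Apply Theorem 2 with $T=\Theta(G)$ for the lower bound, and Theorem 3 for the upper bound. ∎

In particular, if $G\log G\le d$, the worst-case margin is of the order of $\sqrt{G\log G/d}$ times the hard margin of the support vector machine with kernel matrix $W$.

## III. Discussion

Compared with the interpolation theorem of Ref. [2], Theorem 1 needs only linear independence. Its circuit is fixed before the data are seen and has optimal size and depth. Compared with Ref. [5], it concerns arbitrary data and counts all gates, trainable or not.

The weaker hypothesis matters. Overlaps with efficiently preparable states are outputs of polynomial-size circuits, through the swap test. For $2\le N\le\operatorname{poly}(n)$ Haar-random states, Theorem 3 makes all rows of the overlap matrix of Ref. [2] exponentially close to each other. Its smallest singular value is then exponentially small, although $W$ is well-conditioned.

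Equation (2) also separates fitting a label from reading it out. Linearly many gates give the correct signs on random states, but a constant margin takes $\Theta(N2^n/n)$ gates. Since resolving a mean of size $\gamma$ takes order $\gamma^{-2}$ shots, randomization tests should report margins alongside training errors, in line with Ref. [6].

Our results have limits. They concern a purpose-built architecture with ancillas and arbitrary connectivity, and do not determine the capacity of convolutional networks. We prove that suitable angles exist, without an efficient training procedure. The margin is optimal in the worst case over the basis, and structured data can allow much larger margins, including through the construction of Ref. [2]. Whether Theorem 2 extends to $N>d$, or to logarithmic depth, remains open.

## IV. Methods

We construct four components. Random choices of angles serve only to prove that good angles exist. Trainable rotations can load classical seeds and prepare biased coins, and intermediate measurements are deferred. A Boolean circuit of size $s$ and depth $h$ can be run reversibly with $O(s)$ gates in depth $O(h+\log s)$ [16]. For a real subspace $V$ of Hermitian operators, $\Pi_V$ denotes the Hilbert–Schmidt projection onto $V$. Throughout, $D=2^m$, with $m$ at least a large universal constant $m_0$.

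### A. Random unitaries of linear size

The first component combines the diagonal designs of Ref. [17] with the code-based hashing idea of Ref. [18]. For a permutation $\sigma$, let $\operatorname{tr}_\sigma(A)$ be the product of $\operatorname{tr}(A_{i_1}A_{i_2}\cdots)$ over its cycles $(i_1\,i_2\cdots)$.

**Lemma 1.** There is a PQC with $O(m)$ gates and depth $O(\log m)$ that, for suitably distributed angles, implements a random $m$-qubit unitary $U$ with the following property. For $t\in\{2,4\}$ and traceless Hermitian $A_i,B_i$ of unit Hilbert–Schmidt norm,

$$\mathbb E\prod_{i=1}^t\operatorname{tr}(A_iUB_iU^\dagger)=D^{-t}\Big[\sum_{\sigma\in S_t}\operatorname{tr}_\sigma(A)\operatorname{tr}_{\sigma^{-1}}(B)+O(1/D)\Big].\tag{5}$$

Each $\operatorname{tr}_\sigma$ vanishes if $\sigma$ has a fixed point, and otherwise has modulus at most one.

*Proof.* Spielman's binary codes [19] have length $O(m)$, constant relative distance $\delta>0$, and encoders of size $O(m)$ and depth $O(\log m)$. Fix a constant $s$ with $(1-\delta)^s\le2^{-21}$, and draw $m$ independent uniform $s$-tuples of code positions. Two distinct codewords agree on at least $m/7$ tuples with probability at most $2^m2^{-3m}$. There are fewer than $4^m$ pairs, so we can fix tuples for which this never happens. Among any eight or fewer codewords, each then differs from all the others on some tuple.

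Encode the input, apply to each tuple a diagonal gate with independent uniform phases, and uncompute. Any eight basis states receive independent uniform phases, because each phase has a summand not shared with the others. This diagonal unitary therefore has the same fourth twirl as a fully random one.

By Main Result 1 of Ref. [17], a product of independent random diagonal unitaries in the $Z$, $X$ and $Z$ bases has a fourth twirl within $O(1/D)$ of the Haar twirl, in the norm induced by $\|\cdot\|_2$. Five independent repetitions reduce this to $O(D^{-5})$, and the same bound follows for the second twirl.

It thus suffices to check Eq. (5) for the Haar measure. There it follows from the Weingarten formula, whose weights are $D^{-t}(1+O(D^{-2}))$ at the identity and $O(D^{-t-1})$ elsewhere [20]. The bound on $\operatorname{tr}_\sigma$ is Hölder's inequality. ∎

### B. Storing signs in angles

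That $T$ trainable gates can hold order $T\log T$ labels is reported in Ref. [5]. We need a version with a small addressing circuit and uncorrelated errors. It uses coin weighing in the style of Lindström [21], together with Riesz products.

**Lemma 2.** For $K=2^k\ge2$, there is a PQC with $O(K/k)$ gates and depth $O(k)$ that maps a classical address $x\in\{0,1\}^k$ to a random sign with mean $b_x(\vartheta)$. For every $s\in\{\pm1\}^K$, some distribution of $\vartheta$ gives

$$\mathbb E\,b_x=s_x/2,\qquad \mathbb E\,b_xb_{x'}=s_xs_{x'}/4\quad(x\ne x').\tag{6}$$

*Proof.* Let $h$ be minimal with $2^{h-1}\lceil h/4\rceil\ge K$, so that $2^h=O(K/k)$. We map addresses injectively to pairs $(\alpha,j)$ with $\alpha\subseteq[h]$, $|\alpha|\ge h/2$ and $0\le j<h/4$. The lowest $h-1$ bits specify a subset of $[h-1]$, which we complement in $[h]$ if it is too small. The other bits specify $j$.

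Let $H_{\alpha,j}\subseteq\mathbb F_2^h$ consist of the vectors that have even parity on $\alpha$ and vanish on the $2j$ smallest elements of $\alpha$. Since $2j<|\alpha|$, this subspace has $\lambda_j=2^{h-2j-1}$ elements. With one angle for each $u\in\mathbb F_2^h$, we implement

$$b_{\alpha,j}=\cos\Big(\sum_{u\in H_{\alpha,j}}\vartheta_u\Big).$$

All membership bits are computed along the binary tree of prefixes of $u$. Each node stores the current parity and whether a forbidden coordinate was set. We then prepare a GHZ state on $2^h$ ancillas, apply the phase $\vartheta_u$ to ancilla $u$ conditioned on its membership bit, undo the preparation, and measure. This takes $O(2^h)$ gates and depth $O(h)$.

Write $\vartheta_u=\sum_{\alpha}t_\alpha(-1)^{\sum_{i\in\alpha}u_i}$. The annihilator of $H_{\alpha,j}$ consists of $\alpha$ and proper subsets of $\alpha$. Hence

$$b_{\alpha,j}=\cos(\lambda_jt_\alpha+\varphi_{\alpha,j}),$$

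where $\varphi_{\alpha,j}$ depends only on the $t_{\alpha'}$ with $\alpha'\subsetneq\alpha$. Draw the $t_\alpha\in[0,2\pi)$ in order of increasing $|\alpha|$, with conditional density

$$\frac1{2\pi}\prod_j\big(1+s_{\alpha,j}\cos(\lambda_jt_\alpha+\varphi_{\alpha,j})\big).$$

The product runs over the addresses in use.

Successive frequencies have ratio four, so $\sum_je_j\lambda_j=0$ with integers $|e_j|\le2$ forces $e=0$. The normalization and the first two moments can therefore be computed as if the arguments of the cosines were independent variables. This gives Eq. (6) for addresses with the same $\alpha$, conditionally on all earlier draws. For different $\alpha$, condition on the draws that precede the later of the two. ∎

### C. A measurement correlated with a target

The central component correlates with a prescribed operator, while its projection onto any fixed small subspace stays short.

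**Lemma 3.** Let $K=2^k$ with $2\le K\le D/2$. There is an $m$-qubit PQC with $O(K/k)+\operatorname{poly}(m)$ gates and depth $O(m)$ with the following property. For every traceless Hermitian $Q$ with $\|Q\|_2=1$, some distribution of angles gives a traceless observable $B$ with

$$\mathbb E\operatorname{tr}(BQ)\ge c_1\sqrt{K/D},\tag{7}$$

$$\mathbb E\|\Pi_VB\|_2^2\le7K/D\quad\text{for every }V\text{ with }\dim V\le K.\tag{8}$$

Here $c_1\in(0,1)$ is universal.

*Proof.* Split the qubits into registers of sizes $1$, $k$ and $\ell=m-k-1$. For $x,z\in\mathbb F_K$ and an $\ell$-qubit Pauli string $P$, put

$$E_{x,z,P}=\big(|0,x\rangle\langle1,z|+|1,z\rangle\langle0,x|\big)\otimes P.$$

These operators are traceless and mutually orthogonal, with $\|E_{x,z,P}\|_2^2=D/K$.

Choose three objects independently: $U$ from Lemma 1, a uniform affine permutation $\pi$ of $\mathbb F_K$, and a uniform $\mathbb F_2$-affine map $x\mapsto P_x\in\mathbb F_2^{2\ell}$. For $x\ne x'$, the pair $(\pi(x),\pi(x'))$ is uniform over distinct pairs, and $P_x,P_{x'}$ are independent uniform Pauli strings. Let $s(x,z,P)\in\{\pm1\}$ be the sign of $\operatorname{tr}(E_{x,z,P}UQU^\dagger)$. Draw $b$ from Lemma 2 with $s_x=s(x,\pi(x),P_x)$, and set

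$$B=\sum_xb_x\,U^\dagger E_{x,\pi(x),P_x}U.$$

To measure $B$, apply $U$, and then apply $\pi^{-1}$ to the second register conditioned on the first qubit. Measure $X$ on the first qubit, the address $x$ on the second register, and $P_x$ on the third. Multiply the two signs by the output of Lemma 2 at address $x$. The coefficients of $\pi$, $\pi^{-1}$ and $x\mapsto P_x$ are seeds. Everything apart from Lemma 2 costs $\operatorname{poly}(m)$ gates and depth $O(m)$.

For Eq. (7) we use the fourth-moment method, as in Ref. [8]. For a fixed $E=E_{x,z,P}$, let $\xi=D\operatorname{tr}(EUQU^\dagger)/\|E\|_2$. Equation (5) gives $\mathbb E\xi^2\ge1/2$ and $\mathbb E\xi^4=O(1)$. Thus

$$\mathbb E|\xi|\ge\frac{(\mathbb E\xi^2)^{3/2}}{(\mathbb E\xi^4)^{1/2}}\ge2c_1.$$

Summing $K$ terms and using Eq. (6) gives Eq. (7).

For Eq. (8), condition on $U$. Define

$$f(x,z,P)=s(x,z,P)\,\Pi_V(U^\dagger E_{x,z,P}U),\qquad \bar f(x,z)=\mathbb E_Pf(x,z,P),$$

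and let $v=4^{-\ell}D/K=4K/D$. Bessel's inequality and orthogonality give, respectively,

$$\sum_{x,z}\mathbb E_P\|f(x,z,P)\|_2^2\le v\dim V\le vK,\qquad\Big\|\sum_{x,z}\bar f(x,z)\Big\|_2^2\le vK^2.$$

Since $|b_x|\le1$, the terms with $x=x'$ contribute at most $v$ to $\mathbb E\|\Pi_VB\|_2^2$. By Eq. (6), the remaining terms contribute

$$\frac1{4K(K-1)}\sum_{x\ne x',\,z\ne z'}\langle\bar f(x,z),\bar f(x',z')\rangle.$$

By inclusion–exclusion, the sum equals

$$\Big\|\sum_{x,z}\bar f\Big\|_2^2-\sum_x\Big\|\sum_z\bar f\Big\|_2^2-\sum_z\Big\|\sum_x\bar f\Big\|_2^2+\sum_{x,z}\|\bar f\|_2^2\le vK(K+1).$$

The total is at most $v+3v/4=7K/D$. ∎

### D. Exact correction of small errors

The last component is a sign sketch with limited independence, as used in Ref. [22].

**Lemma 4.** For $T\ge2$, there is an $m$-qubit PQC with $O(T)+\operatorname{poly}(m,\log T)$ gates and depth $O(m+\log T)$ with the following property. Let $V$ be a space of traceless Hermitian operators with $\dim V\le T$, and let $Q\in V$ satisfy $\|Q\|_2\le c\,(TD^3)^{-1/2}$. Then some angles give a traceless observable $B$ with $\Pi_VB=Q$.

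*Proof.* Let $L=\Theta(T)$ be a power of two. Given signs $\varepsilon_{x,P}$, indexed by $x\in[L]$ and $m$-qubit Pauli strings $P$, define

$$v_x=\Pi_V\sum_{P\ne\mathbb I}\varepsilon_{x,P}\frac{P}{\sqrt D},\qquad\Sigma=\frac1L\sum_xv_xv_x^{\mathsf T},$$

where $\Sigma$ acts on $V$.

For independent uniform signs, the $v_x$ are independent, isotropic and subgaussian with a universal constant. By Theorem 4.6.1 of Ref. [23], $\|\Sigma-\mathbb I\|\le C\max\{\delta,\delta^2\}$ with probability at least $1-2e^{-u^2}$, where $\delta=(\sqrt T+u)/\sqrt L$. Take an even $t\in[\log T,\log T+2]$ and integrate this tail. If $L/T$ is a large enough constant, then

$$\mathbb E\operatorname{tr}(\Sigma-\mathbb I)^t\le T4^{-t}\le2^{-t}.$$

This moment is unchanged for $2t$-wise independent signs. We obtain such signs as one output bit of a random polynomial of degree below $2t$ over the field with $LD^2$ elements. Some seed therefore gives $\Sigma\succeq\mathbb I/2$.

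The PQC samples $x$ and $P$ uniformly and measures $P$, using a fair coin instead if $P=\mathbb I$. It multiplies the outcome by $\varepsilon_{x,P}$ and by the $x$-th of $L$ trainable coins, whose means are $w_x\in[-1,1]$. Evaluating the polynomial and selecting the coin fit within the stated size and depth. The observable satisfies

$$\Pi_VB=D^{-3/2}L^{-1}\sum_xw_xv_x.$$

The choice $w_x=D^{3/2}\langle v_x,\Sigma^{-1}Q\rangle$ makes this equal to $Q$. It is admissible because $\sum_xw_x^2=LD^3\langle Q,\Sigma^{-1}Q\rangle\le2LD^3\|Q\|_2^2\le1$. ∎

## References

1. C. Zhang, S. Bengio, M. Hardt, B. Recht and O. Vinyals, ICLR (2017).
2. E. Gil-Fuster, J. Eisert and C. Bravo-Prieto, *Understanding quantum machine learning also requires rethinking generalization*, arXiv:2306.13461.
3. M. C. Caro et al., Nat. Commun. **13**, 4919 (2022).
4. M. C. Caro and I. Datta, Quantum Mach. Intell. **2**, 14 (2020).
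5. S. Senge, arXiv:2612.01141, Sec. 10.30.1.
6. T. Hur and D. K. Park, arXiv:2411.06919.
7. P. Rodriguez-Grasa et al., arXiv:2603.22964.
8. A. Ambainis and J. Emerson, Proc. CCC (2007).
9. A. W. Harrow, A. Montanaro and A. J. Short, arXiv:1012.2262.
10. F. G. S. L. Brandão et al., arXiv:1912.04297.
11. G. Rosenthal, arXiv:2306.01723.
12. A. E. Andreev, A. E. F. Clementi and J. D. P. Rolim, Theor. Comput. Sci. **180**, 243 (1997).
13. V. Nagarajan and J. Z. Kolter, NeurIPS (2019).
14. P. W. Goldberg and M. R. Jerrum, Mach. Learn. **18**, 131 (1995).
15. M. Schuld, arXiv:2101.11020.
16. H. J. Hoover, M. M. Klawe and N. J. Pippenger, J. ACM **31**, 13 (1984).
17. Y. Nakata, C. Hirche, M. Koashi and A. Winter, arXiv:1609.07021.
18. Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai, Proc. STOC (2008).
19. D. A. Spielman, IEEE Trans. Inf. Theory **42**, 1723 (1996).
20. B. Collins and P. Śniady, Commun. Math. Phys. **264**, 773 (2006).
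21. B. Lindström, Canad. Math. Bull. **8**, 477 (1965).
22. K. L. Clarkson and D. P. Woodruff, Proc. STOC (2009).
23. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).
24. S. Mallat and Z. Zhang, IEEE Trans. Signal Process. **41**, 3397 (1993).
25. E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).
26. E. S. Meckes and M. W. Meckes, Electron. Commun. Probab. **18**, no. 78 (2013).
27. R. Verresen, R. Moessner and F. Pollmann, Phys. Rev. B **96**, 165124 (2017).

# Supplementary Material

## Appendix A: Proof of Theorem 1

We compress the input to $O(\log T)$ qubits, approximate the target greedily with Lemma 3, and remove the remaining error with Lemma 4.

**Reductions.** We may assume that $T$ exceeds a large constant. If $d<4T\log T$, append qubits in $|0\rangle$ until $4T\log T\le d<8T\log T$, and replace $A$ by $A\otimes|0\rangle\langle0|$. In part (b), compressing $A'$ back to the original space does not increase the error. After adjusting $c$, it suffices to treat

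$$d\ge4T\log T,\qquad\|A\|_2\le c\sqrt{T\log T/d}.$$

Let $\Delta_i=\rho_i-\mathbb I/d$, and let $V$ be their span.

**Compression.** Put $m=\min\{n,\lceil3\log T\rceil\}$, so that $4T\log T\le D\le2T^3$. We construct a channel $\Phi$ to $m$ qubits with $\Phi(\mathbb I/d)=\mathbb I/D$ and

$$\frac D{2d}\|\Delta\|_2^2\le\|\Phi(\Delta)\|_2^2\le\frac{3D}{2d}\|\Delta\|_2^2\qquad(\Delta\in V).\tag{A1}$$

If $m=n$, take the identity. Otherwise, apply $U$ from Lemma 1 to all $n$ qubits and keep the first $m$.

Take an orthonormal basis $(e_a)$ of $V$. For $m$-qubit Pauli strings $P\ne\mathbb I$, let $\xi_{Pa}=\sqrt d\operatorname{tr}((P\otimes\mathbb I)Ue_aU^\dagger)$. Then

$$\Gamma_{ab}:=\frac dD\langle\Phi(e_a),\Phi(e_b)\rangle=\frac1{D^2}\sum_{P\ne\mathbb I}\xi_{Pa}\xi_{Pb}.$$

Equation (5), applied to the unit operators $P\otimes\mathbb I/\sqrt d$, gives $\mathbb E\,\xi_{Pa}\xi_{Pb}=\delta_{ab}+O(1/d)$. For $P\ne P'$ it also gives

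$$\mathbb E\,\xi_{Pa}\xi_{Pb}\xi_{P'a}\xi_{P'b}=\delta_{ab}+O(1/d).$$

Indeed, the permutation $(12)(34)$ contributes $\delta_{ab}$, the other double transpositions vanish, and each four-cycle contributes at most $1/d$ in modulus. For $P=P'$ the moment is $O(1)$.

Thus $\mathbb E(\Gamma_{ab}-\delta_{ab})^2=O(1/D)$. Since $D\ge T^3$ in this case,

$$\mathbb E\|\Gamma-\mathbb I\|_2^2=O\big((T\log T)^2/T^3\big)\le1/4.$$

Some choice of angles therefore satisfies Eq. (A1).

Let $V'=\Phi(V)$, which consists of traceless operators. By Eq. (A1), the functional $\Phi(\Delta)\mapsto\operatorname{tr}(A\Delta)$ is well defined on $V'$. It is represented by some $Q_0\in V'$ with

$$\|Q_0\|_2\le\sqrt{2d/D}\,\|A\|_2\le c\sqrt{2T\log T/D}\le1.\tag{A2}$$

**Greedy approximation.** This step is a form of matching pursuit [24], which Ref. [11] also uses for state synthesis. Put $q=\sqrt{1-c_1^2/7}$ and $J=\lceil7\log T/\log(1/q)\rceil$. For $0\le j<J$, let $K_j$ be the least power of two with

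$$K_j\ge\max\{q^jT\log T,\ T\}.$$

Then $K_j\le D/2$. The circuit contains one copy of Lemma 3 for each $j$, with $K=K_j$.

Suppose that $N\le K_j$. Given $Q_j\in V'$, set $\eta_j=(c_1/7)\sqrt{D/K_j}\,\|Q_j\|_2$. If $Q_j\neq0$, apply Lemma 3 to $Q_j/\|Q_j\|_2$. Equations (7) and (8) give

$$\mathbb E\|Q_j-\eta_j\Pi_{V'}B\|_2^2\le\Big(1-\frac{2c_1^2}7+\frac{c_1^2}7\Big)\|Q_j\|_2^2=q^2\|Q_j\|_2^2.$$

We can thus fix $B_j$ so that $Q_{j+1}=Q_j-\eta_j\Pi_{V'}B_j$ has norm at most $q\|Q_j\|_2$. If $Q_j=0$, this holds trivially. Using $K_j\ge q^jT\log T$ and Eq. (A2), we get, for small enough $c$,

$$\sum_j\eta_j\le\frac{\sqrt2\,c\,c_1}7\sum_{j\ge0}q^{j/2}\le\frac14.$$

**Exact interpolation.** If $N\le T$, all $J$ steps apply, and $\|Q_J\|_2\le T^{-7}$. Since $TD^3\le8T^{10}$, Lemma 4 provides a traceless $B_*$ with $\Pi_{V'}B_*=4Q_J$.

After applying $\Phi$, measure $B_j$ with probability $\eta_j$ and $B_*$ with probability $1/4$. The weighted sum of these observables is traceless and projects to $Q_0$. Its mean on $\Phi(\rho_i)$ is therefore

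$$\operatorname{tr}(Q_0\Phi(\Delta_i))=\operatorname{tr}(A\rho_i)-\operatorname{tr}(A)/d.$$

With the remaining probability, which is at least $1/2$, output a trainable coin. Since $|\beta+\operatorname{tr}(A)/d|\le1/2$, the coin can supply this constant. This proves Eq. (3).

**Approximate interpolation.** If $T<N\le T\log T$, stop at the first $j$ with $q^jT\log T<N$. Then $j\le J$, and all earlier steps apply. Give the unused components probability zero, and use the coin as before.

The output error is the functional $\Delta\mapsto\operatorname{tr}(Q_j\Phi(\Delta))$ evaluated at $\Delta_i$. Represent this functional by $A-A'\in V$, which is traceless. Equations (A1) and (A2) give

$$\|A-A'\|_2\le\sqrt3\,q^j\|A\|_2\le\frac{2N}{T\log T}\|A\|_2.$$

**Resources.** Compression costs $O(n)$ gates and depth $O(\log n)$. Since $\log K_j\ge\log T$ and $J=O(\log T)$,

$$\sum_{j<J}\frac{K_j}{\log K_j}\le\frac2{\log T}\Big(\frac{T\log T}{1-q}+JT\Big)=O(T).$$

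Lemma 4 costs $O(T)$ further gates, and all remaining overheads are polylogarithmic in $T$.

A chain of trainable coins selects a component, and controlled swaps move the $m$ data qubits into its register. All components run in parallel on separate registers, and the selected outcome is reported. This takes depth $O(J+m+\log T)=O(\log T)$. The wiring depends only on $n$ and $T$. ∎

## Appendix B: Proof of Theorem 2

For $r_T\le1$ the claim is Theorem 1(a). Otherwise, let $L=\lfloor\min\{r_T,d\}\rfloor$, so that $\mathcal K(r_T)\subseteq\sqrt2\,\mathcal K(L)$. We combine $L$ copies of Lemma 3 coherently, in the spirit of randomized product formulas [25].

Append a constant number of qubits in $|0\rangle$, so that there are $m\ge m_0$ qubits and $K=D/2\ge d\ge N$. For an $n$-qubit operator $A$, write $\tilde A=A\otimes Z\otimes|0\cdots0\rangle\langle0\cdots0|$. This operator is traceless and has the same expectation values on the padded inputs. Let $V$ be the span of the padded inputs.

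**Unbiased sampling.** Consider all distributions over traceless observables of the PQC in Lemma 3 that satisfy Eq. (8). They form a convex set, and so do their means. By Eq. (7), the support function of the set of means is at least $c_1/\sqrt2$ in every traceless unit direction. By convexity, every traceless Hermitian $\bar B$ with $\|\bar B\|_2<c_1/\sqrt2$ is such a mean.

**Coherent combination.** Let $\tan\tau=L^{-1/2}$. Take $L$ copies of the PQC, with unitaries $U_l$, observables $B_l$ and separate ancillas. The block of $U_l^\dagger e^{i\tau Z}U_l$ with these ancillas in $|0\rangle$ is the contraction

$$C_l=\cos\tau\,\mathbb I+i\sin\tau\,B_l.$$

Here $Z$ acts on the output qubit. Because the ancillas are separate, a Hadamard test on the product has the observable

$$\mathcal O=\frac{Y-Y^\dagger}{2i},\qquad Y=C_1\cdots C_L.$$

This circuit uses $O(Ld/n)$ gates. That is $O(T)$: if $T\le d^2$ then $Ld\le T\log T\le2nT$, and otherwise $Ld\le d^2\le T$.

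**Mean.** For independent $B_l$ with mean $\bar B$, we have $\mathbb E\mathcal O=\phi(\bar B)$, where

$$\phi(b)=(\cos\tau)^L(1+b^2/L)^{L/2}\sin\big(L\arctan(b/\sqrt L)\big).$$

This function is odd. We have $(\cos\tau)^L\ge e^{-1/2}$, and on $[0,1]$ we have $\arctan u\ge\pi u/4$ and $\sin u\ge5u/6$. Hence $\phi(b)\ge\sqrt L\,b/3$ for $0\le b\le L^{-1/2}$. By continuity, each $a\in[-1/3,1/3]$ has a preimage of modulus at most $3|a|/\sqrt L$.

Let $A_1\in(c_1/7)\mathcal K(L)$. Taking preimages of its eigenvalues gives an operator $A_0$ with $\phi(A_0)=A_1$ and $\|A_0\|_2\le3c_1/7$. Then $\bar B=\tilde A_0$ has norm below $c_1/\sqrt2$, so it is an admissible mean, and $\phi(\bar B)=\tilde A_1$.

**Fluctuations.** Let $\bar C=\mathbb EC_l$. Telescoping gives

$$\Pi_V(\mathcal O-\mathbb E\mathcal O)=\sin\tau\sum_{l=1}^L\Lambda_l(B_l-\bar B),$$

where $\Lambda_l(Q)$ is the projection onto $V$ of the Hermitian part of $C_1\cdots C_{l-1}Q\,\bar C^{L-l}$.

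The map $\Lambda_l$ is independent of $B_l$, has norm at most one, and has rank at most $N\le K$. Applying Eq. (8) conditionally to the subspace $(\ker\Lambda_l)^\perp$ gives $\mathbb E\|\Lambda_l(B_l-\bar B)\|_2^2\le7/2$. The summands are martingale differences, so

$$\mathbb E\|\Pi_V(\mathcal O-\tilde A_1)\|_2^2\le\tfrac72L\sin^2\tau<4.$$

Some choice of angles therefore has outputs $\operatorname{tr}(\rho_i(A_1+A_2))$, with $A_2$ Hermitian and $\|A_2\|_2\le2$.

**Correction.** Let $p=c/4$, with $c\le1$ from Theorem 1. Run the above circuit with probability $p$. With probability $1/2$, run the circuit of Theorem 1 with target $-2pA_2$ and offset zero. Use the remaining probability, at least $1/4$, for a coin that contributes $\beta$. The outputs are $\beta+\operatorname{tr}(\rho_i\,pA_1)$, and the operators $pA_1$ cover a universal multiple of $\mathcal K(r_T)$. ∎

## Appendix C: Proof of Theorem 3

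We combine counting with concentration, as in Ref. [10], and use chaining to handle continuous gates. Write $r=r_G$. The norm dual to $\max\{\|A\|,\|A\|_2/\sqrt r\}$ is

$$\nu(\Delta)=\max_{A\in\mathcal K(r)}\operatorname{tr}(A\Delta)=\min_{\Delta=\Delta'+\Delta''}\big(\|\Delta'\|_1+\sqrt r\,\|\Delta''\|_2\big).$$

Let $\mathcal M_0$ be the traceless part of $\mathcal M$, so that $\|\mathcal M_0\|\le2$. Define the seminorm

$$F_U(\Delta)=\sup_{\mathcal M}|\operatorname{tr}(\mathcal M_0U\Delta U^\dagger)|,$$

where the supremum runs over circuits with at most $G$ gates.

Such a circuit involves at most $n+2G+1$ qubits, so there are $2^{O(G\log G)}$ wirings. Changing each gate by $\epsilon$ in operator norm changes $\mathcal M$ by at most $2G\epsilon$. The group $\mathrm U(4)$ has an $\epsilon$-net of size at most $(3/\epsilon)^{32}$. For $\epsilon\le1$, the logarithm of the covering number of the operators $\mathcal M_0$ is therefore $O(G\log(G/\epsilon))$.

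A function on $\mathrm U(d)$ that is $\lambda$-Lipschitz in Hilbert–Schmidt distance exceeds its mean by $u$ with probability at most $e^{-du^2/(12\lambda^2)}$ [26]. For traceless Hermitian $B$, the function $U\mapsto\operatorname{tr}(BU\Delta U^\dagger)$ has mean zero and is $2\|B\|\|\Delta\|_2$-Lipschitz. The process indexed by $\mathcal M_0$ thus has subgaussian increments at scale $\|\mathcal M_0-\mathcal M_0'\|\,\|\Delta\|_2/\sqrt d$. Dudley's inequality [23] gives

$$\mathbb EF_U(\Delta)\le\frac{C\|\Delta\|_2}{\sqrt d}\int_0^1\sqrt{G\log(G/\epsilon)}\,d\epsilon=O(\sqrt r\,\|\Delta\|_2).$$

The function $U\mapsto F_U(\Delta)$ is $4\|\Delta\|_2$-Lipschitz, and $rd\ge G$. For a large constant $C'\ge2$, it follows that $F_U(\Delta)\le C'\sqrt r\,\|\Delta\|_2$ except with probability $10^{-G}$. Apply this to $\Delta''$ in an optimal decomposition, and use $F_U(\Delta')\le2\|\Delta'\|_1$. For each fixed $\Delta$, we obtain $F_U(\Delta)\le C'\nu(\Delta)$ except with probability $10^{-G}$.

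Let $V$ be the span of the $\rho_i-\mathbb I/d$. Its $\nu$-unit sphere has a $1/2$-net with at most $5^N\le5^G$ points. A union bound and the seminorm property give $F_U\le2C'\nu$ on all of $V$, except with probability $2^{-G}$.

On this event, the Hahn–Banach theorem represents each functional $\Delta\mapsto\operatorname{tr}(\mathcal M_0U\Delta U^\dagger)$ on $V$ by some $A\in2C'\mathcal K(r)$. The claim follows with $\beta=(\operatorname{tr}\mathcal M-\operatorname{tr}A)/d$, which has modulus at most $1+2C'$. ∎

## Appendix D: Proofs of the observations

**Observation 1.** Apply Eq. (4) to $y\in\{\pm1\}^N$. ∎

**Observation 2.** In each parity sector, the Jordan–Wigner transformation maps Eq. (1) to free fermions [27]. The mode energies are $2|f_k|$, where $f_k=1+j_1e^{ik}+j_2e^{2ik}$, up to sign conventions for $j_1$ and $j_2$ that play no role here. There are at least $n/2-1$ momentum pairs $(k,-k)$ with $0<k<\pi$. In the ground state of such a pair, the operator $\zeta_k=1-\hat n_k-\hat n_{-k}$, formed from the fermion occupation numbers, has mean $-\operatorname{Re}f_k/|f_k|$.

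Outside a null set of couplings, the energies for $k\in[0,\pi]$ are positive and distinct. Each quasiparticle flips the parity, so a lowest state of a sector contains at most one, at a determined $|k|$. All other pairs are in their ground states.

Suppose that the sampled state $\rho$ lies in a subspace $V$ with positive probability. Pass to a set of couplings of positive measure on which $\rho\in V$ and on which the sector and the exceptional pair are fixed. For each subset $\Omega$ of the remaining pairs, which number at least $n/2-2$,

$$\operatorname{tr}\Big(\rho\prod_{k\in\Omega}\zeta_k\Big)=\prod_{k\in\Omega}\frac{-\operatorname{Re}f_k}{|f_k|}.\tag{D1}$$

Each quadratic $|f_k|^2$ vanishes at exactly one real point, and these points are distinct. The quadratics are therefore irreducible and pairwise non-proportional in $\mathbb R[j_1,j_2]$. By Kummer theory, the products of their square roots are linearly independent over $\mathbb R(j_1,j_2)$.

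It follows that the right-hand sides of Eq. (D1) are linearly independent over $\mathbb R$. They are analytic on the plane minus finitely many points, so they remain independent on every set of positive measure. The left-hand sides span a space of dimension at most $\dim V$. Hence $\dim V\ge2^{n/2-2}$.

For $N\le2^{n/2-2}$, each sample therefore lies outside the span of the earlier ones almost surely. Observation 1 completes the proof. ∎

**Observation 3.** Let $\Psi$ be the $d\times N$ matrix of state vectors, which are normalized Gaussian vectors. For $N\le cd$, the standard bounds on Gaussian singular values and norms [23] place the spectrum of $\Psi^\dagger\Psi$ in $[1/2,2]$, except with probability $O(e^{-cd})$. The matrix $W$ is the entrywise product of $\Psi^\dagger\Psi$ and its conjugate, which has unit diagonal. By the Schur product theorem, the spectrum of $W$ lies in the same interval.

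The first claim is trivial for $N>T\log T$. Otherwise, take $A$ as in Eq. (4), so that $\|A\|_2^2\le2\gamma^2N$. Theorem 1(b) bounds the sum of squared output errors by

$$\|W\|\,\|A-A'\|_2^2\le16\gamma^2N\Big(\frac N{T\log T}\Big)^2.$$

Each misclassified state contributes at least $\gamma^2$ to this sum, which gives the claim.

For the second claim, the joint distribution of the states is invariant under a common unitary. By Corollary 1 it suffices to estimate $\mu(r)$. This covers all labelings at once, because the event in Theorem 3 does not depend on the labels.

The operator

$$A=\gamma\,\Psi(\Psi^\dagger\Psi)^{-1}\operatorname{diag}(y)(\Psi^\dagger\Psi)^{-1}\Psi^\dagger$$

has outputs $\gamma y_i$, rank $N$, and operator norm at most $2\gamma$. Hence $\mu(r)\ge\frac12\min\{1,\sqrt{r/N}\}$.

Conversely, let $\sigma_\pm$ be the averages of the two classes. The margin of any pair $(A,\beta)$ is at most $\frac12\operatorname{tr}(A(\sigma_+-\sigma_-))$. We have $\|\sigma_+-\sigma_-\|_1\le2$ and $\|\sigma_+-\sigma_-\|_2^2\le8\|W\|/N\le16/N$. Thus $\mu(r)\le\min\{1,2\sqrt{r/N}\}$, and Eq. (2) follows with $r=r_G$. ∎
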